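\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Kon}{\mathcal{K}_o^n}
\newcommand{\Ken}{\mathcal{K}_e^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dcura}{\widetilde{\mathrm{C}}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The even dual Minkowski problem for $q>n$]{Subspace concentration in the even dual Minkowski problem for $q>n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dual curvature measure, dual Minkowski problem, subspace concentration, log-concavity, min-max method}
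\subjclass[2020]{52A40, 52A38}

\begin{abstract}
We prove the optimal subspace concentration inequality for the $q$th dual curvature measure of an origin-symmetric convex body in $\R^n$ for all $q>n$. It was known for $q\geq n+1$. We then show that for no $q>n$ does this inequality, or any other condition on the masses of subspaces, characterize these measures. A topological criterion gives solutions beyond the known sufficient condition.
\end{abstract}
\maketitle

\section{Introduction}

We work in $\R^n$, $n\geq2$, with inner product $\ip{\cdot}{\cdot}$, norm $|\cdot|$, unit ball $B_n$ and unit sphere $\Sph$. The compact convex sets with the origin in their interior form the class $\Kon$, and $\Ken$ consists of its origin-symmetric members. We write $\vol_k$ or $\mathcal H^k$ for $k$-dimensional Hausdorff measure. A linear subspace $L$ is \emph{proper} if $1\leq\dim L\leq n-1$. For a measure $\mu$ on the sphere, $\mu(L)$ stands for $\mu(\Sph\cap L)$.

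Minkowski problems ask which measures occur as the first variation of a geometric functional. For the dual quermassintegrals of Lutwak \cite{Lut}, the relevant measures were found by Huang, Lutwak, Yang and Zhang \cite{HLYZ}. The $q$th \emph{dual curvature measure} of $K\in\Kon$ is
\[
\dcura_q(K,\eta)=\frac1n\int_{\alpha_K^*(\eta)}\rho_K(u)^q\dH(u),\qquad \eta\subseteq\Sph\text{ Borel}.
\]
Here $\rho_K$ is the radial function, and $u\in\alpha_K^*(\eta)$ means that $K$ has an outer normal in $\eta$ at $\rho_K(u)u$. For fixed $q$, we call a measure \emph{realizable} if it equals $\dcura_q(K,\cdot)$ for some $K\in\Ken$. The \emph{even dual Minkowski problem} is to describe the realizable measures. By homogeneity it suffices, for $q\neq0$, to consider probability measures.

For $0<q\leq n$ the answer depends only on the masses of subspaces. The case $q=n$ of the cone-volume measure is due to B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}. Below the dimension, the following holds.

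\begin{theorem}[\cite{BHP,BLYZZ,HLYZ,Zhao}]
Let $0<q<n$. An even probability measure $\mu$ on $\Sph$ is realizable if and only if $\mu(L)<\min\{\dim L/q,1\}$ for all proper subspaces $L$.
\end{theorem}

Above the dimension, Henk and Pollehn found a necessary condition.

\begin{theorem}[\cite{HP}]\label{thm:HP}
Let $q\geq n+1$, let $K\in\Ken$ and let $L$ be a proper subspace. Then
\begin{equation}\label{eq:main}
\frac{\dcura_q(K,L)}{\dcura_q(K,\Sph)}<\frac{q-n+\dim L}{q}.
\end{equation}
\end{theorem}

For $n<q<n+1$ they obtained \eqref{eq:main} in the plane and for parallelotopes. Eller and Henk \cite{EH} later gave bounds for non-symmetric bodies, and B\"or\"oczky, Mui and Zhang \cite{BMZ} extended Theorem \ref{thm:HP} to certain weighted measures. Neither paper covers $n<q<n+1$. The second one also contains a sufficient condition.

\begin{theorem}[{\cite[Corollary 1.7]{BMZ}}]\label{thm:BMZ}
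Let $q>n$. An even probability measure $\mu$ with $\mu(L)<\dim L/q$ for all proper subspaces $L$ is realizable.
\end{theorem}

Our first result closes the gap in Theorem \ref{thm:HP}.

\begin{theorem}\label{thm:main}
Inequality \eqref{eq:main} holds for all $q>n$, all $K\in\Ken$ and all proper subspaces $L$.
\end{theorem}

By \cite[Proposition 1.8]{HP}, the constant is optimal for every $q>n$ and every value of $\dim L$. The proof in \cite{HP} treats the sections of $K$ parallel to $L^\perp$ one at a time, by an inequality which fails for $q<n+1$ \cite[Proposition 5.1]{HP}. We allow a loss on single sections and prove that the gains on the others make up for it. The outcome is the following inequality of Brunn-Minkowski type.

\begin{theorem}\label{thm:BM}
Let $K\in\Ken$, let $L$ be a proper subspace and put $K_0=K\cap L^\perp$. For $p>0$ and $\theta\in\Sph\setminus L$,
\[
\liminf_{t\downarrow0}\frac1t\int_{(K+tK_0)\setminus K}|\ip x\theta|^p\diff x>(n-\dim L)\int_K|\ip x\theta|^p\diff x .
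\]
\end{theorem}

One would now like a converse of Theorem \ref{thm:main}, and in \cite{EH} the condition \eqref{eq:main} is considered likely to be sufficient. This is false, at every level of concentration between Theorems \ref{thm:BMZ} and \ref{thm:main}.

\begin{theorem}\label{thm:no}
Let $q>n$, let $L$ be a proper subspace of dimension $k$, and let
\[
\frac kq\leq c<\frac{q-n+k}{q}.
\]
There are even probability measures $\mu_0$ and $\mu_1$, each the sum of an absolutely continuous measure and the uniform measure of mass $c$ on $\Sph\cap L$, such that $\mu_1$ is realizable and $\mu_0$ is not.
\end{theorem}

The two measures agree on every subspace, so no condition on the masses of subspaces characterizes realizability for $q>n$. The choice $c=k/q$ shows that Theorem \ref{thm:BMZ} fails if equality is permitted for a single subspace.

Several subspaces of large mass can nevertheless force the existence of a solution. For an even probability measure $\mu$ put
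\[
\ex(L)=\mu(L)-\frac{\dim L}{q}.
\]
A proper subspace $L$ is \emph{heavy} if $\ex(L)>0$. It is \emph{critical} if $\ex(L)=0$ and $\mu(L')<\mu(L)$ for all subspaces $L'\subsetneq L$. Let $\Delta(\mu)$ be the simplicial complex whose vertices are the inclusion-minimal heavy subspaces and whose faces are the sets of vertices that do not span $\R^n$. It is finite (Lemma \ref{lem:finite}). The empty complex counts as non-contractible.

\begin{theorem}\label{thm:yes}
Let $q>n$ and let $\mu$ be an even probability measure without critical subspaces. If $\Delta(\mu)$ is not contractible, then $\mu$ is realizable.
\end{theorem}

Theorem \ref{thm:BMZ} is the case of the empty complex. Two other cases follow.

\begin{corollary}\label{cor:yes}
Let $q>n$. An even probability measure $\mu$ is realizable in each of the following cases.
\begin{enumerate}
\item $n=2$, no line has mass $1/q$, and the number of lines of mass greater than $1/q$ is not one.
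\item $\mu$ is concentrated on finitely many lines which span $\R^n$, and each of them has mass greater than $1/q$.
\end{enumerate}
\end{corollary}

By Theorem \ref{thm:no}, both outcomes occur in the plane when exactly one line is heavy. We do not obtain a description of all realizable measures.

The min-max scheme behind Theorem \ref{thm:yes} is modelled on that of Djadli and Malchiodi \cite{DM} in conformal geometry. Other topological arguments for Minkowski problems appear in \cite{GLW,Mon,Shan}. In particular, Monahan \cite{Mon} applies degree theory to the discrete dual Minkowski problem.

Finally, for $q=n$ the subspace concentration inequality extends to bodies with centroid at the origin \cite{BH,HL}. Numerical evidence reported in \cite{EH} suggested the same for other values of $q$. However, the symmetry in Theorem \ref{thm:main} cannot be relaxed in this way.

\begin{proposition}\label{prop:centered}
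Let $q>n$ and $2\leq k\leq n-1$. There are $K\in\Kon$ with centroid at the origin and a $k$-dimensional subspace $L$ such that
\[
\frac{\dcura_q(K,L)}{\dcura_q(K,\Sph)}>\frac{q-n+k}{q}.
\]
\end{proposition}

Section 2 collects standard tools. Theorems \ref{thm:BM} and \ref{thm:main} are proved in Sections 3 and 4, and Theorems \ref{thm:no} and \ref{thm:yes} in Sections 5 and 6. Section 7 treats centered bodies.

\section{Preliminaries}

Our general reference is \cite{Sch}. From now on $q>n$ and $p=q-n$. We write $h_K$ for the support function, $\nu=\nu_K(x)$ for the outer unit normal (defined almost everywhere on $\partial K$), $P_L$ for the orthogonal projection onto $L$, and $K|L=P_LK$.

By Pr\'ekopa's theorem \cite{Pre}, marginals of log-concave functions are log-concave. An even log-concave function on $\R$ is non-increasing on $[0,\infty)$, so we have the following variant of Anderson's inequality \cite{And}.

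\begin{lemma}\label{lem:prekopa}
If $g\colon\R^d\times\R\to[0,\infty)$ is even and log-concave, and $g(\cdot,r)$ is integrable for each $r$, then $r\mapsto\int g(y,r)\diff y$ is non-increasing on $[0,\infty)$.
\end{lemma}

For $K\in\Kon$ and a linear map $T\neq0$, define the probability measure
\begin{equation}\label{eq:gamma}
\gamma_T(K,\eta)=\frac{\int_{\alpha_K^*(\eta)}|Tu|^p\rho_K(u)^q\dH(u)}{q\int_K|Tx|^p\diff x}
=\frac{\int_{\nu_K^{-1}(\eta)}|Tx|^p\ip x\nu\dH(x)}{q\int_K|Tx|^p\diff x}.
\end{equation}
It is the law of the normal at $\rho_K(x)x$ when $x\in K$ has density proportional to $|Tx|^p$. If $T$ is the identity we write $\gamma(K,\cdot)$, and this is $\dcura_q(K,\cdot)/\dcura_q(K,\Sph)$. For positive definite $T$, the map $u\mapsto Tu/|Tu|$ sends $\gamma(TK,\cdot)$ to $\gamma_T(K,\cdot)$. If $K_j\to K$ in $\Kon$, the normals at $\rho_{K_j}(u)u$ converge for almost every $u$. Hence $\gamma_T(K,\cdot)$ is weakly continuous in $(K,T)$.

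As in \cite{BH,EH,HL}, we use the divergence theorem. Applying it to $(|Tx|^2+\varepsilon)^{p/2}Ax$ for a linear map $A$ and letting $\varepsilon\to0$ gives
\begin{align}
\int_{\partial K}|x|^p\ip x{P_L\nu}\dH&=\int_K|x|^p\Big(\dim L+p\frac{|P_Lx|^2}{|x|^2}\Big)\diff x,\label{eq:div1}\\
\int_{\partial K}|Tx|^p\ip x{A^t\nu}\dH&=\operatorname{tr}A\int_K|Tx|^p\diff x\qquad\text{if }TA=0.\label{eq:div2}
\end{align}

By John's theorem, each $K\in\Ken$ satisfies $TB_n\subseteq K\subseteq\sqrt n\,TB_n$ for some positive definite $T$. We put
\[
R(K)=\max_{x\in K}|x|,\qquad \kappa_L(K)=\frac{\max_{x\in K}|P_Lx|}{R(K)}=\frac{\max_{u\in\Sph\cap L}h_K(u)}{R(K)}\in(0,1].
\]
If $x_0\in K$ has norm $R(K)$, then $|x|\geq R(K)/2$ on $\frac34x_0+\frac14K\subseteq K$. Thus
\begin{equation}\label{eq:moment}
\int_K|x|^p\diff x\geq2^{-p}4^{-n}R(K)^p\,\vol_n(K).
\end{equation}

\section{A Brunn-Minkowski type inequality for directional moments}

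Fix $K$, $L$ and $\theta$ as in Theorem \ref{thm:BM}, and let $m=n-\dim L$. The function $\ell=\ip\cdot\theta$ is not constant on $L^\perp$. For $y\in L$ put
\[
K_y=K\cap(y+L^\perp),\qquad V(y)=\vol_m(K_y).
\]
The function $V$ is even and log-concave, so $V(y)\leq V(0)$. It is positive on the relative interior $D$ of $K|L$.

As in \cite{HP} and in the Kneser-S\"uss proof of the Brunn-Minkowski inequality, we parametrize caps by their volume. For $y\in D$ and $\tau\in(0,1)$, define $z_y(\tau)$ by
\[
\vol_m\big(K_y\cap\{\ell\geq z_y(\tau)\}\big)=\tau V(y).
\]
Then $z_y$ is continuous and strictly decreasing, and $|z_y|\leq h_K(\theta)$. Call $\phi\in C^1(\R)$ \emph{admissible} if it is non-decreasing and vanishes on $(-\infty,0]$.

\begin{lemma}\label{lem:caps}
For admissible $\phi$, $y\in D$ and $t\geq0$,
\[
\int_{K_y+tK_0}\phi(\ell)\diff\mathcal H^m\geq(1+t)^mV(y)\int_0^1\phi\big(z_y(\tau)+tz_0(\tau)\big)\diff\tau ,
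\]
with equality for $t=0$.
\end{lemma}

\begin{proof}
If $z_y(\tau)+tz_0(\tau)\geq r$, then $(K_y+tK_0)\cap\{\ell\geq r\}$ contains
\[
\big(K_y\cap\{\ell\geq z_y(\tau)\}\big)+t\big(K_0\cap\{\ell\geq z_0(\tau)\}\big).
\]
By the Brunn-Minkowski inequality and $V(0)\geq V(y)$, this set has volume at least $(1+t)^m\tau V(y)$. Since $z_y+tz_0$ is decreasing, taking the supremum over such $\tau$ gives
\[
\vol_m\big((K_y+tK_0)\cap\{\ell\geq r\}\big)\geq(1+t)^mV(y)\,\vol_1\{\tau:z_y(\tau)+tz_0(\tau)\geq r\}.
\]
For $t=0$ this is an equality. Now integrate against $\phi'(r)\diff r$.
\end{proof}

Differentiation at $t=0$ produces the term $\int_0^1\phi'(z_y)z_0\diff\tau$, which can be negative. The main point is that its weighted integral over all sections is not.

\begin{lemma}\label{lem:key}
There is a non-zero finite positive measure $\omega$ on $(0,\infty)$ such that, for every admissible $\phi$,
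\[
\int_DV(y)\int_0^1\phi'(z_y(\tau))\,z_0(\tau)\diff\tau\diff y=\int_0^\infty\phi'\diff\omega .
\]
\end{lemma}

\begin{proof}
For $(y,r)\in L\times\R$ let
\[
W^+(y,r)=\vol_m(K_y\cap\{\ell\geq r\}),\qquad W^-(y,r)=\vol_m(K_y\cap\{\ell\leq r\}).
\]
Both are marginals of indicator functions of convex sets, hence log-concave in $(y,r)$. We have $W^++W^-=V$, and $K=-K$ gives $W^-(y,r)=W^+(-y,-r)$.

For $s>0$ put $c(s)=W^+(0,s)/V(0)<\frac12$. Then $z_0(\tau)>s$ exactly when $\tau<c(s)$, and $z_0(1-\tau)=-z_0(\tau)$ because $K_0=-K_0$. Therefore
\[
z_0(\tau)=\int_0^\infty\big(\mathbf 1_{\{\tau<c(s)\}}-\mathbf 1_{\{\tau>1-c(s)\}}\big)\diff s,
\]
and so
\[
\Psi(\tau):=\int_0^\tau z_0=\int_0^\infty\min\{\tau,1-\tau,c(s)\}\diff s .
\]

Let $\widetilde\omega$ be the image of the finite signed measure $V(y)z_0(\tau)\diff\tau\diff y$ under $(y,\tau)\mapsto z_y(\tau)$. Since $z_y(\tau)>r$ if and only if $\tau<W^+(y,r)/V(y)$, we get
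\begin{align*}
G(r):=\widetilde\omega\big((r,\infty)\big)&=\int_DV(y)\,\Psi\Big(\frac{W^+(y,r)}{V(y)}\Big)\diff y\\
&=\int_0^\infty\int_L\min\{W^+(y,r),\,W^-(y,r),\,c(s)V(y)\}\diff y\diff s .
\end{align*}
For each $s$, the minimum is an even log-concave function of $(y,r)$. By Lemma \ref{lem:prekopa}, $G$ is non-increasing on $[0,\infty)$. Thus the restriction $\omega$ of $\widetilde\omega$ to $(0,\infty)$ is a positive measure.

Its mass $G(0)$ is positive, because $\Psi>0$ on $(0,1)$ and $0<W^+(y,0)<V(y)$ for $y$ near $0$. The asserted identity follows since $\phi'=0$ on $(-\infty,0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
The section of $K+tK_0$ over $y\in D$ is $K_y+tK_0$. Integrate Lemma \ref{lem:caps} over $D$, subtract the equality for $t=0$, and divide by $t$. With Lemma \ref{lem:key} we obtain, for admissible $\phi$,
\[
\liminf_{t\downarrow0}\frac1t\int_{(K+tK_0)\setminus K}\phi(\ell)\diff x\geq m\int_K\phi(\ell)\diff x+\int_0^\infty\phi'\diff\omega .
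\]
Let $\phi_j$ be the admissible function with $\phi_j'(r)=\min\{jr,pr^{p-1}\}$ for $r>0$. Then $\phi_j(r)$ increases to $r_+^p$, and $\phi_j'\geq\phi_1'>0$ on $(0,\infty)$. Bounding $\phi_j(\ell)$ by $\ell_+^p$ on the left and letting $j\to\infty$ gives
\[
\liminf_{t\downarrow0}\frac1t\int_{(K+tK_0)\setminus K}\ell_+^p\diff x\geq m\int_K\ell_+^p\diff x+\int_0^\infty\phi_1'\diff\omega>m\int_K\ell_+^p\diff x .
\]
Both domains of integration are origin-symmetric, so $\ell_+^p$ may be replaced by $|\ell|^p$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We compare $K+tK_0$ with a dilate of $K$ truncated by the cylinder $Z=K|L+L^\perp$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
A boundary point of $K$ has an outer normal in $L$ if and only if it lies on $\partial Z$. Hence
\[
\Omega:=\{u\in\Sph:\rho_K(u)<\rho_Z(u)\}=\Sph\setminus\alpha_K^*(\Sph\cap L).
\]
Since $K+tK_0\subseteq(1+t)K\cap Z$, polar coordinates give
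\[
\int_{(K+tK_0)\setminus K}|\ip x\theta|^p\diff x\leq\frac1q\int_{\Sph}|\ip u\theta|^p\big(\min\{(1+t)\rho_K,\rho_Z\}^q-\rho_K^q\big)\dH(u).
\]
Divide by $t$ and let $t\downarrow0$. Dominated convergence and Theorem \ref{thm:BM} yield, for $\theta\in\Sph\setminus L$,
\begin{equation}\label{eq:theta}
\int_\Omega|\ip u\theta|^p\rho_K(u)^q\dH(u)>\frac{n-\dim L}{q}\int_{\Sph}|\ip u\theta|^p\rho_K(u)^q\dH(u).
\end{equation}
As in \cite{HP}, we now integrate over $\theta\in\Sph$. The integral of $|\ip u\theta|^p$ is a positive constant independent of $u$, and so
\[
\dcura_q(K,\Sph\setminus L)>\frac{n-\dim L}{q}\,\dcura_q(K,\Sph).
\]
This is \eqref{eq:main}.
\end{proof}

By continuity, the non-strict form of \eqref{eq:theta} holds for $\theta\in L$ as well. We may therefore integrate against any finite measure $\sigma$ not concentrated on a great subsphere. This proves \eqref{eq:main} for the weighted measures $\frac1n\int_{\alpha_K^*(\eta)}\|u\|^p\rho_K^q\dH$ whenever $\|x\|^p=\int|\ip x\theta|^p\diff\sigma(\theta)$, and extends \cite[Theorem 1.8]{BMZ} for symmetric $K$ to all $q>n$. We leave open the case of an arbitrary norm.

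\section{The case $\dim L/q\leq\mu(L)<(q-n+\dim L)/q$}

We use \eqref{eq:div1} as an obstruction of Pohozaev type; see \cite{CW} for such obstructions in the centro-affine Minkowski problem. The measure $\mu_0$ will have mass at every small distance from $L$.

\begin{proof}[Proof of Theorem \ref{thm:no}]
\emph{The measure $\mu_1$.} For $l>0$ and $\delta\in[0,1]$ let
\[
M_\delta=\{x:|P_Lx|\leq l,\ |P_{L^\perp}x|^2+\delta l^{-2}|P_Lx|^2\leq1\}.
\]
For the cylinder $M_0$, the proof of \cite[Proposition 1.8]{HP} shows that $\gamma(M_0,L)\to(p+k)/q$ as $l\to\infty$. Fix $l$ with $\gamma(M_0,L)>c$.

The boundary points of $M_\delta$ with a normal in $L$ are those with $|P_Lx|=l$ and $|P_{L^\perp}x|^2\leq1-\delta$. By \eqref{eq:gamma}, $\gamma(M_\delta,L)$ is continuous in $\delta$ and vanishes at $\delta=1$. So it equals $c$ for some $\delta\in(0,1)$, and we put $\mu_1=\gamma(M_\delta,\cdot)$. This measure is uniform on $\Sph\cap L$ by symmetry. It is absolutely continuous elsewhere, since the rest of $\partial M_\delta$ lies on the boundary of an ellipsoid.

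\emph{The measure $\mu_0$.} Let $g=(g_1,\dots,g_n)$ be a standard Gaussian vector, and put $g'=P_Lg$ and $g''=P_{L^\perp}g$. Define
\[
a=\exp(\E\log|g_1|-\E\log|g|)\in(0,1),\qquad b=\min\{p,2\}.
\]
As $q-k>p$, we can choose $\lambda\in(0,b)$ so small that
\begin{equation}\label{eq:lambda}
(q-k)\,a^\lambda>p\,(2^p4^n)^{\lambda/b}.
\end{equation}
Let $\beta$ be the law of the direction of $sg'+g''$, where $s$ is independent of $g$ and has density $\lambda s^{-\lambda-1}$ on $[1,\infty)$. Then $\beta$ is even and absolutely continuous. Let $\mu_0$ be the sum of $(1-c)\beta$ and the uniform measure of mass $c$ on $\Sph\cap L$.

Suppose that $\mu_0=\gamma(K,\cdot)$ with $K\in\Ken$, and write $h=h_K$, $R=R(K)$ and $\kappa=\kappa_L(K)$. For $\beta$-almost every $u$, the function $h$ is differentiable at $u$, and $\nabla h(u)$ is the only boundary point with normal $u$. Dividing \eqref{eq:div1} by $q\int_K|x|^p\diff x$ therefore gives
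\begin{equation}\label{eq:poho}
c+(1-c)I=\frac{k+p\Theta}{q},
\end{equation}
where
\[
I=\int\frac{\ip{\nabla h(u)}{P_Lu}}{h(u)}\diff\beta(u),\qquad
\Theta=\frac{\int_K|x|^{p-2}|P_Lx|^2\diff x}{\int_K|x|^p\diff x}\leq1 .
\]
We have $|P_Lx|^2/|x|^2\leq(\kappa R/|x|)^b$ and $|x|^{p-b}\leq R^{p-b}$ on $K$. So \eqref{eq:moment} implies $\Theta\leq2^p4^n\kappa^b$, and hence
\begin{equation}\label{eq:Theta}
\Theta\leq\Theta^{\lambda/b}\leq(2^p4^n)^{\lambda/b}\kappa^\lambda .
\end{equation}

To estimate $I$, put $\chi(s)=\E\log h(sg'+g'')$ for $s\geq1$. The integrand of $I$ is bounded, and at the direction of $sg'+g''$ it equals $s\,\partial_s\log h(sg'+g'')$. Thus $\chi$ is Lipschitz and
\[
I=\lambda\int_1^\infty\chi'(s)s^{-\lambda}\diff s=\lambda^2\int_1^\infty\big(\chi(s)-\chi(1)\big)s^{-\lambda-1}\diff s .
\]
For fixed $y\in L$ and $r>0$, Lemma \ref{lem:prekopa} shows that the probability of $h(sy+g'')\leq r$ is non-increasing in $s$. Therefore $\chi$ is non-decreasing.

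Next, choose $x\in K$ with $|P_Lx|=\kappa R$. Then $h(sg'+g'')\geq|\ip x{sg'+g''}|$, and this inner product is a centered Gaussian variable of standard deviation at least $s\kappa R$. It follows that
\[
\chi(s)\geq\log(s\kappa R)+\E\log|g_1|,\qquad\text{while}\qquad\chi(1)\leq\log R+\E\log|g| .
\]
Altogether $\chi(s)-\chi(1)\geq\max\{\log(a\kappa s),0\}$. Since $a\kappa\leq1$,
\[
I\geq\lambda^2\int_{1/(a\kappa)}^\infty\log(a\kappa s)\,s^{-\lambda-1}\diff s=(a\kappa)^\lambda .
\]
Using $c\geq k/q$ and $(a\kappa)^\lambda\leq1$, we find
\[
c+(1-c)I\geq\frac{k+(q-k)(a\kappa)^\lambda}{q}.
\]
By \eqref{eq:lambda} and \eqref{eq:Theta}, this exceeds $(k+p\Theta)/q$, contrary to \eqref{eq:poho}.
\end{proof}

\section{The case of several heavy subspaces}

In this section $\mu$ is an even probability measure without critical subspaces, and $\Delta=\Delta(\mu)$. A proper subspace with $\ex(L)=0$ then contains a smaller subspace of the same mass, which is heavy. Hence
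\begin{equation}\label{eq:light}
\ex(L)<0\quad\text{for every proper $L$ containing no heavy subspace.}
\end{equation}

\begin{lemma}\label{lem:finite}
The complex $\Delta$ is finite. If $W$ is the span of a non-empty face, then $\ex(W)\geq\min\ex(L)>0$, where the minimum is over the vertices $L$ of $\Delta$.
\end{lemma}

\begin{proof}
If $L$ is a vertex and $L'\subsetneq L$, then $\ex(L')\leq0$, so $\mu(L)-\mu(L')>1/q$. Suppose that distinct vertices $L_j$ of equal dimension converge to a subspace $L$. Then $\mu(L_j\setminus L)>1/q$ for large $j$, although the indicator functions of $L_j\setminus L$ tend to zero pointwise. So $\Delta$ is finite.

If $W$ is any subspace and $L\not\subseteq W$ is a vertex, then
\[
\ex(W+L)\geq\ex(W)+\ex(L)-\ex(W\cap L)>\ex(W).
\]
The second assertion follows by induction.
\end{proof}

The next lemma replaces the Palais-Smale condition.

\begin{lemma}\label{lem:PS}
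If $K_j\in\Ken$ and $\gamma(K_j,\cdot)\to\mu$ in total variation, then $\mu$ is realizable.
\end{lemma}

\begin{proof}
After dilating, write $K_j=T_jK_j'$ with $T_j$ positive definite of operator norm one and $B_n\subseteq K_j'\subseteq\sqrt nB_n$. Passing to a subsequence, we have $T_j\to T$ and $K_j'\to K'$. If $T$ is invertible, then $\mu=\gamma(TK',\cdot)$ and we are done.

Otherwise $L=\ker T$ is proper, and $T$ has image $L^\perp$. Let $L_0\subseteq L$ be the smallest subspace with $\mu(L_0)=\mu(L)$. We may assume that $T_jL_0$ converges to a subspace $L'$, with $\dim L'=\dim L_0$.

The map $\tau_j(u)=T_ju/|T_ju|$ sends $\gamma(K_j,\cdot)$ to $\gamma_{T_j}(K_j',\cdot)$. Because the convergence in the hypothesis is in total variation, the images of $\mu$ under $\tau_j$ converge weakly to $\gamma'=\gamma_T(K',\cdot)$. For $u\notin L$ we have $\tau_j(u)\to Tu/|Tu|\in L^\perp$, and for $u\in L_0$ we have $\tau_j(u)\in T_jL_0$. So $\gamma'$ is the sum of a measure of mass $1-\mu(L)$ on $L^\perp$ and a measure of mass $\mu(L)$ on $L'$.

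Suppose that a unit vector $v$ is orthogonal to $L'+L^\perp$. Then $v\in L$, so $A=vv^t$ satisfies $TA=0$. The left side of \eqref{eq:div2} for $K'$ is zero and the right side is positive, which is impossible. Thus $L'+L^\perp=\R^n$. Counting dimensions, $L_0=L$ and the sum is direct.

Now let $A^t$ be the projection onto $L'$ along $L^\perp$. Then $A$ has image $L$, so $TA=0$, and \eqref{eq:div2} reads $q\,\gamma'(L')=\dim L$. Hence $\mu(L)=\dim L/q$. As $L_0=L$, the subspace $L$ is critical, a contradiction.
\end{proof}

Let $X$ be the Banach space of even continuous functions on $\Sph$. For $\varphi\in X$ put
\begin{gather*}
K[\varphi]=\{x:\ip xu\leq e^{\varphi(u)}\text{ for all }u\in\Sph\},\\
F(\varphi)=\frac1q\log\int_{K[\varphi]}|x|^p\diff x-\int\varphi\diff\mu .
\end{gather*}
Since $e^{-\|\varphi-\psi\|_\infty}K[\psi]\subseteq K[\varphi]$, the body $K[\varphi]$ is continuous in $\varphi$ and $F$ is Lipschitz. The variational formula \cite[Theorem 4.5]{HLYZ} states that, for $\varphi,\psi\in X$,
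\begin{equation}\label{eq:var}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}F(\varphi+t\psi)=\int\psi\diff\gamma(K[\varphi],\cdot)-\int\psi\diff\mu .
\end{equation}

The following is a variant of the entropy estimates in \cite{BLYZ,BLYZZ,BMZ}.

\begin{lemma}\label{lem:upper}
For each $\varepsilon>0$, the functional $F$ is bounded above on the set of $\varphi$ such that $\kappa_L(K[\varphi])\geq\varepsilon$ for all vertices $L$ of $\Delta$.
\end{lemma}

\begin{proof}
Suppose that $F(\varphi_j)\to\infty$ within this set, and let $K_j=K[\varphi_j]$. Adding constants to $\varphi_j$ does not change $F$. So we may assume $T_jB_n\subseteq K_j\subseteq\sqrt n\,T_jB_n$, where $T_j$ is positive definite with eigenvalues $a_1\leq\dots\leq a_n=1$ depending on $j$. Pass to a subsequence along which the eigenvalues and an orthonormal eigenbasis converge. Let $d\in\{0,\dots,n-1\}$ be the number of eigenvalues tending to zero, and let $L^i$ be the limit of the span of the first $i$ eigenvectors.

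For non-zero $L\subseteq L^d$ we have $\kappa_L(K_j)\to0$. So $L^d$ contains no vertex, and hence no heavy subspace. By \eqref{eq:light} there is $\xi\in(0,1)$ such that the nested sets
\[
U_i=\{u\in\Sph:\operatorname{dist}(u,L^i)\leq2\xi\}
\]
satisfy $\mu(U_i)\leq i/q$ for $1\leq i\leq d$. For large $j$ we have $h_{K_j}\geq\xi a_{i+1}$ outside $U_i$, and $h_{K_j}\geq a_1$ everywhere. Thus
\[
\varphi_j\geq\log h_{K_j}\geq\log(\xi a_{d+1})-\sum_{i=1}^d\mathbf 1_{U_i}\log\frac{a_{i+1}}{a_i}.
\]
As $a_{d+1}$ stays away from zero, integration gives
\[
-\int\varphi_j\diff\mu\leq O(1)+\sum_{i=1}^d\frac iq\log\frac{a_{i+1}}{a_i}\leq O(1)-\frac1q\sum_{i=1}^d\log a_i .
\]
On the other hand, $\int_{K_j}|x|^p\diff x=O(a_1\cdots a_d)$. So $F(\varphi_j)$ is bounded above, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:yes}]
Suppose that $\mu$ is not realizable. We show that $\Delta$ is contractible.

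\emph{Step 1: a flow.} By Lemma \ref{lem:PS} there is $\delta>0$ such that $\gamma(K,\cdot)-\mu$ has total variation greater than $\delta$ for all $K\in\Ken$. These signed measures are even. So for each $\varphi\in X$ there is $\psi\in X$ with $\|\psi\|_\infty\leq1$ for which \eqref{eq:var} exceeds $\delta$. By weak continuity, the same $\psi$ works near $\varphi$.

Glue these directions by a locally finite, locally Lipschitz partition of unity, as in the usual pseudo-gradient construction \cite[Section II.3]{Str}. This gives a bounded, locally Lipschitz vector field on $X$ along which the derivative of $F$ exceeds $\delta$. Its flow $\Phi_t$ exists for all $t\geq0$ and is jointly continuous. Since $F$ is Lipschitz, \eqref{eq:var} also gives the derivative of $F$ along flow lines, and so
\begin{equation}\label{eq:flow}
F(\Phi_t\varphi)\geq F(\varphi)+\delta t .
\end{equation}
In particular $F$ is unbounded above, and Lemma \ref{lem:upper} shows that $\Delta$ is not empty.

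\emph{Step 2: from a superlevel set to $\Delta$.} Choose $\varepsilon>0$ with the following two properties.
\begin{enumerate}
\item[(a)] For every $K\in\Ken$, the vertices $L$ with $\kappa_L(K)<\varepsilon$ do not span $\R^n$.
\item[(b)] If $W$ is the span of a face and $L\not\subseteq W$ is a vertex, then $L$ contains a unit vector at distance at least $\varepsilon$ from $W$.
\end{enumerate}
Property (b) holds for small $\varepsilon$ because $\Delta$ is finite. For (a), there is a constant $C$ such that, for each spanning set of vertices, every unit vector is a sum of vectors $u_L\in L$ with $\sum|u_L|\leq C$. If all these vertices had $\kappa_L(K)<\varepsilon$, the sublinearity of $h_K$ would give $R(K)\leq C\varepsilon R(K)$. So any $\varepsilon<1/C$ works.

By Lemma \ref{lem:upper} there is $M$ such that, for every $\varphi\in X_M=\{F\geq M\}$, some vertex has $\kappa_L(K[\varphi])<\varepsilon$. Let $f(\varphi)$ be the point with barycentric coordinates proportional to $(\varepsilon-\kappa_L(K[\varphi]))_+$. By (a), this defines a continuous map $f$ from $X_M$ to the geometric realization $|\Delta|$.

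\emph{Step 3: from $\Delta$ to the superlevel set.} For $w\in|\Delta|$ with coordinates $w_L$, let $W_\tau$ be the span of the vertices with $w_L>\tau$. For a parameter $s>0$ put
\[
T_w=\exp\Big(-s\int_0^1P_{W_\tau}\diff\tau\Big),\qquad\iota(w)(u)=\log|T_wu| .
\]
Then $\iota\colon|\Delta|\to X$ is continuous and $K[\iota(w)]=T_wB_n$. The subspaces $W_\tau$ are nested, and $T_w$ is the identity on $W_0^\perp\neq\{0\}$. Hence $R(T_wB_n)=1$ and
\[
\log\det T_w=-s\int_0^1\dim W_\tau\diff\tau,\qquad\iota(w)\leq-s\int_0^1\mathbf 1_{W_\tau}\diff\tau .
\]
With \eqref{eq:moment} we obtain
\[
F(\iota(w))\geq s\int_0^1\ex(W_\tau)\diff\tau-C',
\]
where $C'$ depends only on $n$ and $q$. If $\Delta$ has $N$ vertices, then $W_\tau\neq\{0\}$ for $\tau<1/N$. By Lemma \ref{lem:finite}, the integral has a positive lower bound independent of $w$. Fix $s$ so large that $\iota$ maps into $X_M$.

Since $|T_wu|\geq\operatorname{dist}(u,W_0)$, property (b) shows that every vertex with $\kappa_L(T_wB_n)<\varepsilon$ is contained in $W_0$. So $w$ and $f(\iota(w))$ lie in a common simplex, and $f\circ\iota$ is homotopic to the identity.

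\emph{Step 4: contraction.} The set $\{\sigma\iota(w):\sigma\in[0,1],\,w\in|\Delta|\}$ is compact. By \eqref{eq:flow}, some $\Phi_{t_0}$ maps it into $X_M$. Within $X_M$, the flow deforms $\iota$ to $\Phi_{t_0}\circ\iota$, and $(\sigma,w)\mapsto\Phi_{t_0}(\sigma\iota(w))$ deforms the latter to a constant map. Composing with $f$ shows that the identity of $|\Delta|$ is null-homotopic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:yes}]
In case (1) there is no critical subspace, and $\Delta$ is the discrete set of heavy lines. It is contractible only if it is a single point.

In case (2), a critical subspace $L$ would be spanned by some of the given lines, which forces $\mu(L)>\dim L/q$. So there is none. The vertices of $\Delta$ are the given lines. Its reduced Euler characteristic is $\sum(-1)^{|S|}$, summed over the spanning sets $S$ of these lines. By Rota \cite{Rota}, this sum is the M\"obius number of the geometric lattice of subspaces spanned by the lines, and that number is non-zero. Hence $\Delta$ is not contractible.
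\end{proof}

\section{The case of centered bodies}

\begin{proof}[Proof of Proposition \ref{prop:centered}]
Identify $L$ with $\R^k$. The triangle $S$ with vertices $(-2,0)$ and $(1,\pm1)$ has centroid $0$, and
\[
\int_S|y_2|^py_1\diff y=\frac{6p}{(p+1)(p+2)(p+3)}>0 .
\]
Shrink all coordinates of $S\times[-1,1]^{k-2}$ except the second by a small common factor. This gives a polytope $D\subset L$ with centroid $0$ and $\int_D|y|^py_1\diff y>0$.

For small $\varepsilon>0$, let $b$ be the barycenter of $D$ for the density $1+\varepsilon y_1$. Put $D'=D-b$ and $g(y)=1+\varepsilon(y_1+b_1)$. As $b\to0$ for $\varepsilon\to0$, we may fix $\varepsilon$ such that $g>0$ on $D'$ and $\int_{D'}|y|^py_1\diff y>0$. For $\delta>0$, the body
\[
K=\{y+z:y\in D',\ z\in L^\perp,\ |z|\leq\delta\,g(y)^{1/(n-k)}\}
\]
is convex and has its centroid at the origin. By \eqref{eq:gamma} and the divergence theorem in $L$,
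\[
\lim_{\delta\to0}\gamma(K,L)=\frac{\int_{\partial D'}|y|^pg\,\ip y{\nu_{D'}}\diff\mathcal H^{k-1}}{q\int_{D'}|y|^pg\diff y}
=\frac{k+p}{q}+\frac{\varepsilon\int_{D'}|y|^py_1\diff y}{q\int_{D'}|y|^pg\diff y}>\frac{k+p}{q}.\qedhere
\]
\end{proof}

\end{document}
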